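# Tight Rates for Static Prices in the Prophet Secretary Problem with Many Items

Claude

*Autonomous unpublished manuscript*

**Abstract.** A seller holds at least $k$ copies of each of $m$ items. Buyers with independent gross substitutes valuations arrive in uniformly random order, and each wants at most $d$ items. We study *static prices*: one anonymous price per item, posted in advance and never changed.

We show that the worst-case fraction of the optimal welfare lost by the best static prices is
$$\Theta\left(\min\left\{1,\ \sqrt{\frac{\log(1+\min\{d,k\})}{k}}+\frac{\log d}{k}\right\}\right).$$
The numbers of items and buyers play no role, and static prices are asymptotically optimal exactly when $k/\log(2d)\to\infty$. Random order is essential: under an unknown fixed order, Huang (2026) showed that the best guarantee is $1/2$ for every $k$, even when $d=1$.

The proof rests on a new sharp threshold theorem for sell-out times under first-come-first-served allocation. We also prove a conjecture of Arnosti and Ma (2021) on setting a single threshold by its stockout probability.

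## 1. Introduction

A seller has $m$ items, with $k_j\ge k$ copies of item $j$. Buyers $i=1,\dots,n$ arrive one at a time. Buyer $i$ has a valuation $v_i$ over sets of items, and can use at most one copy of each. The seller wishes to maximize the total value that buyers receive.

**The prophet secretary problem.** Valuations are drawn independently from known distributions, and the arrival order is uniformly random. The benchmark is the *prophet's value*, the expected welfare of the best allocation in hindsight.

**Static prices.** The seller posts a price for each item, and each buyer takes her favorite bundle among the items still in stock. For a single item, Arnosti and Ma (2021) showed that the best such policy guarantees exactly
$$\gamma_k=1-e^{-k}k^k/k!\approx 1-1/\sqrt{2\pi k}$$
times the prophet's value. Their motivating applications, such as housing and vaccine appointments, usually involve many kinds of items. Substitution then creates a new difficulty. When one item sells out, its buyers move to others, which may sell out in turn.

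**Key questions and contributions.** Does large supply still make static prices nearly optimal in such markets? Earlier near-optimality results either restrict the structure of the market or require that, with high probability, no item sells out, which takes $k\gg\log m$. Without such assumptions, the best guarantee we know of is $1/2$. Under an unknown fixed order, $1/2$ cannot be improved (Huang 2026).

We answer the question for random order and gross substitutes valuations, the standard domain in which market-clearing prices exist. Static prices are nearly optimal for any number of items. What matters is the logarithm of the size of a single buyer's bundle, and we determine the loss up to a constant factor.

**Terminology and notation.** Let $M$ be the set of items. Valuations are monotone, with $v_i(\emptyset)=0$ and $\mathbb E\,v_i(M)<\infty$. At prices $p$, the utility of a bundle $B$ is $v(B)-p(B)$, where $p(B)=\sum_{j\in B}p_j$.

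A valuation satisfies *gross substitutes* if, whenever $B$ maximizes utility and some prices rise, some new maximizer contains every item of $B$ whose price did not change. It has *demand at most $d$* if $v(A)=\max\{v(B):B\subseteq A,\ |B|\le d\}$ for all $A$. A *$(k,d)$-market* is an instance in which all supplies are at least $k$ and all valuations have both properties.

A *static policy* consists of positive prices and a distribution over vectors $\zeta\in\mathbb R^M$ with distinct subset sums. Each buyer draws $\zeta$ independently, and among her utility-maximizing available bundles takes the one with the smallest $\zeta(B)$. For one item, this is the threshold with a tie-break probability used by Arnosti and Ma. The *performance* of a policy is its expected welfare. Finally, define
$$L(k,d)=\min\left\{1,\ \sqrt{\frac{\ln(1+\min\{d,k\})}{k}}+\frac{\ln d}{k}\right\}.$$

### 1.1. An Upper Bound for Static Prices

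**Theorem 1.** *There is a constant $c>0$ with the following property. For all $k,d\ge1$, there is a $(k,d)$-market with at most $d+1$ items, and exactly $k$ copies of each, in which the performance of every static policy is at most $1-cL(k,d)$ times the prophet's value.*

The bound holds for each policy, so it also holds for randomly drawn prices. The two terms of $L$ come from two examples, which are described in Appendix A. Both have $d$ side items and one target item. A few side items sell out early by chance and send their buyers to the target. Buyers who want all side items make the size of this overflow unpredictable. No price for the target can then both fill its supply and keep it in stock.

### 1.2. A Matching Lower Bound

**Theorem 2.** *In every $(k,d)$-market, some static policy has performance at least $1-\delta(k,d)$ times the prophet's value, where*
$$\delta(k,d)=\frac{3+4\sqrt{\ln\min\{d,k\}}}{\sqrt k}+\frac{14(1+\ln d)}{k}.$$
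*The same guarantee holds against the ex-ante relaxation.*

The policy follows a simple rule: price each item so that the expected fraction of its supply left unsold equals the expected fraction of time it is out of stock. An item that is in excess supply even when nearly free receives a negligible price.

Together, Theorems 1 and 2 show that the worst-case loss is $\Theta(L(k,d))$. For bounded $d$ it is $\Theta(1/\sqrt k)$, the single-item rate. It remains $O(\sqrt{\log k/k})$ for bundles as large as $\exp(\sqrt{k\ln k})$. It is bounded away from zero once bundles are exponentially large in $k$.

### 1.3. A New Result for Sell-Out Times

Our main tool does not involve prices. A *choice function* selects a subset $C(A)$ from each set $A$ of available items. It is *substitutable* if
$$C(A)\cap A'\subseteq C(A')\qquad\text{whenever }A'\subseteq A.$$
Give buyers independent uniform arrival times in $[0,1]$, and let each take her choice from the items in stock. Let $T_j$ be the time at which item $j$ sells out, with $T_j=\infty$ if it never does.

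**Theorem 3.** *Suppose that all supplies are at least $k$, and that buyers have independent random choice functions that are substitutable and select at most $d$ items. For every item $j$, every $\tau\in(0,1]$ with $\mathbb P(T_j>\tau)>0$, and every $x\in[0,1]$,*
$$\mathbb P\big(T_j\le(1-x)\tau\big)\ \le\ \frac{e^{-kx^2/8}}{\mathbb P(T_j>\tau)}+d\,e^{-kx/14}.$$

Thus $\min\{T_j,1\}$ is concentrated in a window of width $O(1/\sqrt k+\log(2d)/k)$. This holds even though $T_j$ may depend on an arbitrarily long cascade of other stockouts. Choice functions may be deterministic, so the theorem also covers cutoffs in random serial dictatorship with multi-item demand, as in course allocation.

### 1.4. Roadmap

Section 2 discusses earlier work. Sections 3 and 4 prove Theorems 2 and 3. Section 5 treats limited information, the stockout conjecture and open questions. Theorem 1 and all lemmas are proved in the appendices.

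## 2. Literature Review

### 2.1. Prophet Inequalities and Posted Prices

Hajiaghayi, Kleinberg and Sandholm (2007) showed that one static price for $k$ copies of one item loses an $O(\sqrt{\log k/k})$ fraction in any order. Chawla, Devanur and Lykouris (2024) sharpened this by balancing unsold supply against the probability of a stockout. Esfandiari et al. (2017) introduced the prophet secretary problem, and Arnosti and Ma (2021) found its optimal static guarantee. Our pricing rule is a multi-item version of the balance in these works.

For many items and fractionally subadditive (XOS) buyers, Feldman, Gravin and Lucier (2015) obtained $1/2$ with static prices. We use their division of welfare into revenue and utility. Ehsani et al. (2018) obtained $1-1/e$ in random order, with prices that vary over time. Hsu et al. (2016) studied how far Walrasian prices coordinate buyers who choose independently.

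### 2.2. Comparison to Existing Results

| Market | Unknown fixed order | Random order |
|---|---|---|
| One item | $1-\Theta(\sqrt{\log k/k})$ | $\gamma_k$ (Arnosti and Ma) |
| $m\ge k$ items | at least $1-O(\sqrt{\log m/k})$ | at least $1-O(\sqrt{\log m/k})$ |
| $(k,d)$-markets, any $m$ | $1/2$ (Feldman et al.; Huang) | $1-\Theta(L(k,d))$ (**this paper**) |

*Table 1. Guarantees of static prices.*

**Large supply.** The second row uses dual prices for slightly reduced supplies and a union bound over items (Chawla et al. 2017). Chawla, Dang, Huang and Wang (2025) initiated the study of the regime $m\gg k$. For XOS buyers they obtained $1-O(\sqrt{\log k/k})$ with prices that adapt to the arriving buyer's distribution and to the whole inventory. Theorem 2 attains this rate with static prices, in random order, for gross substitutes with $\ln d\le\sqrt{k\ln k}$.

**Impossibility results.** The closest work is Huang (2026), on unit-demand buyers in an unknown fixed order. He proves that static prices guarantee exactly $1/2$, and that even a separate price for each copy cannot beat $2\sqrt2-2$. Our second example, like his constructions, uses buyers with random lists of alternatives to amplify a few stockouts. His shocks come from the choice of order, whereas ours must come from the valuations.

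**Concentration.** Vijaykumar (2021) proved concentration of cutoffs in random serial dictatorship with unit demand. Lemma 5 below is a variant of the one-sided inequalities of Talagrand (1995, Section 2.3), and we use his method of induction. The new ingredient in Theorem 3 is Lemma 6, which compares deleting chosen buyers with deleting random ones.

## 3. Proof of Theorem 2

Let $N_j$ be the number of copies of item $j$ that are sold.

**Definition 1.** Fix a market and a static policy.

- The **unsold fraction** of item $j$ is $u_j=1-\mathbb E N_j/k_j$.
- Its **out-of-stock time** is $a_j=\mathbb E(1-T_j)^+$.
- The **ex-ante value** $\mathrm{LP}$ is the supremum of $\sum_i\mathbb E\,v_i(B_i)$ over random bundles $B_i$, which may depend on the valuations, with $\sum_i\mathbb P(j\in B_i)\le k_j$ for all $j$.

The ex-ante value is at least the prophet's value. We call a choice function *size monotone* if $|C(A')|\le|C(A)|$ whenever $A'\subseteq A$. The following facts are standard; see Hatfield and Milgrom (2005) for size monotonicity.

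**Lemma 1.**

(a) *In a $(k,d)$-market, a static policy induces choice functions that are substitutable, size monotone, and select at most $d$ items.*

(b) *With substitutable choice functions, deleting a buyer weakly increases the inventory of every item at every time.*

(c) *With choice functions as in (a), deleting a buyer increases the total inventory at any time by at most $d$.*

### 3.1. Two Risks for Each Item

A high price leaves copies unsold, and a low price makes the item unavailable to late buyers. These are the only two sources of loss. Let $U=\sum_i\mathbb E\max_B\{v_i(B)-p(B)\}$.

**Lemma 2.** *For every static policy, $\mathrm{LP}\le\sum_jk_jp_j+U$. If $a_j\le\beta\le1$ for all $j$, then the performance is at least*
$$\sum_jk_jp_j(1-u_j)+(1-\beta)U.$$

A fixed point argument balances the two risks for all items at once.

**Lemma 3.** *For every $\epsilon>0$, there is a static policy such that, for all $j$, we have $p_j\ge\epsilon$ and $a_j\le u_j$, with $a_j=u_j$ whenever $p_j>\epsilon$.*

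### 3.2. The Two Risks Cannot Both Be Large

Let $q_j=\mathbb P(T_j>1)$. Theorem 3 bounds $a_j$ in terms of $q_j$, so we need $q_j$ not to be too small. One bound is $q_j\ge u_j$. The next lemma gives a better one when $d$ is small.

**Lemma 4.** *For every static policy in a $(k,d)$-market and every item $j$, we have $k\,a_ju_j\le4d\sqrt{q_j}$.*

We claim that every static policy satisfies
$$\min\{a_j,u_j\}\ \le\ \delta':=\delta(k,d)-\frac{0.4}{\sqrt k}\qquad\text{for all }j.\tag{1}$$
This is immediate if $\min\{a_j,u_j\}<2/\sqrt k$. Otherwise $q_j\ge u_j\ge1/k$, and Lemma 4 gives $q_j\ge1/d^2$. Hence
$$H:=\ln(1/q_j)\le2\ln\min\{d,k\}.$$
By Theorem 3 with $\tau=1$,
$$a_j=\int_0^1\mathbb P(T_j\le1-x)\,dx\le\int_0^\infty\min\{1,e^{H-kx^2/8}\}\,dx+\int_0^\infty\min\{1,de^{-kx/14}\}\,dx.$$
The second integral equals $14(1+\ln d)/k$. Splitting the first at $x=\sqrt{8H/k}$ bounds it by $\sqrt{8H/k}+\sqrt{2\pi/k}$. Since $\sqrt{2\pi}<2.6$, we obtain (1).

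### 3.3. Completing the Proof

We may assume that $\mathrm{LP}>0$ and $\delta(k,d)<1$. Take the policy of Lemma 3. By (1), every item has $a_j\le\delta'$, and every item with $p_j>\epsilon$ has $u_j\le\delta'$. By Lemma 2, the performance is at least
$$(1-\delta')\Big(\sum_jk_jp_j+U\Big)-\epsilon\sum_jk_j\ \ge\ (1-\delta')\,\mathrm{LP}-\epsilon\sum_jk_j.$$
Choosing $\epsilon$ with $\epsilon\sum_jk_j\le0.4\,\mathrm{LP}/\sqrt k$ proves Theorem 2. ∎

## 4. Proof of Theorem 3

A *configuration* specifies, for each buyer, either her choice function and arrival time or that she is deleted. Let $\omega$ be the random configuration in which everyone is present. Obtain $\omega^t$ from $\omega$ by keeping each buyer independently with probability $t$.

The buyers of $\omega^t$ who arrive by time $\tau$, listed in order of arrival, have the same law as the buyers of $\omega$ who arrive by time $t\tau$. Therefore
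$$\mathbb P\big(T_j(\omega^t)\le\tau\big)=\mathbb P(T_j\le t\tau).\tag{2}$$

We thin the market twice. After the first thinning, a few well-chosen deletions suffice to keep item $j$ in stock. For a set $\mathcal E$ of configurations, let $\operatorname{dist}(\cdot,\mathcal E)$ be the least number of buyers who must be deleted to reach $\mathcal E$.

**Lemma 5.** *If $\mathcal E$ is measurable and closed under deletions, and $\mathbb P(\omega\in\mathcal E)>0$, then for $t\in(0,1]$,*
$$\mathbb E\big[t^{-\operatorname{dist}(\omega^t,\mathcal E)}\big]\le1/\mathbb P(\omega\in\mathcal E).$$

The second thinning does at least as well as any few chosen deletions.

**Lemma 6.** *Fix a configuration in which choice functions are substitutable and select at most $d$ items, and suppose all supplies are at least $k$. Fix a set $R$ of at most $r$ buyers, and let $S$ contain each buyer independently with probability $\eta$. With probability at least $1-d\,2^re^{-\eta k/2}$, the following holds at all times: every item that is in stock when $R$ is deleted is also in stock when $S$ is deleted.*

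The lemma controls all items at once, but its proof takes a union bound over at most $rd$ of them. These are the items that members of $R$ would have chosen, and substitutability protects all the others. This is why $m$ does not appear in our results.

To prove the theorem, let $\mathcal E=\{T_j>\tau\}$, which is closed under deletions by Lemma 1(b). Put $\eta=x/2$, $t=1-\eta$ and $r=\lfloor kx/4\rfloor$. By Lemma 5 and Markov's inequality,
$$\mathbb P\big(\operatorname{dist}(\omega^t,\mathcal E)>r\big)\le\frac{t^{r+1}}{\mathbb P(T_j>\tau)}\le\frac{e^{-kx^2/8}}{\mathbb P(T_j>\tau)}.$$
Condition on a value of $\omega^t$ within distance $r$ of $\mathcal E$, and let $R$ be a set of at most $r$ buyers whose deletion reaches $\mathcal E$. Now delete each remaining buyer independently with probability $\eta$. By Lemma 6, the result lies in $\mathcal E$ except with probability
$$d\,2^re^{-kx/4}\le d\,e^{-(1-\ln2)kx/4}\le d\,e^{-kx/14}.$$
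The twice-thinned configuration has the law of $\omega^{t^2}$, and $t^2\ge1-x$. Theorem 3 now follows from (2). ∎

## 5. Discussion: Limited Information and Other Demand Statistics

### 5.1. Certifying Prices from Sales Data

Our rule uses two statistics that a seller observes directly: leftover inventory and time out of stock. It also tolerates errors. Inequality (1) holds for every static policy. So any policy with $|a_j-u_j|\le\beta$ for all $j$ has performance at least $(1-\delta(k,d)-\beta)\,\mathrm{LP}$, by Lemma 2. Checking this condition requires no knowledge of valuations.

### 5.2. The Stockout Probability

For a single item, Arnosti and Ma (2021, Section 5.2) conjectured that the stockout probability is also a sufficient statistic for setting the threshold. This has a short proof, given in Appendix D.

**Proposition 1.** *Consider $k$ copies of one item, and let $D$ be the number of buyers willing to buy. If $\mathbb P(D\ge k)=\mathbb P(\mathrm{Pois}(k)\ge k)$, then the performance is at least $\gamma_k$ times the prophet's value.*

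### 5.3. Open Questions

Our bounds match only up to a constant factor, so they are less precise than the exact value $\gamma_k$ for one item. Lemma 3 uses Brouwer's theorem, and we do not give a polynomial-time algorithm for finding the prices. Finally, our proofs need substitutability. We do not know whether static prices are asymptotically optimal in random order for submodular buyers with bounded demand.

## Appendix A. Proof of Theorem 1

Both examples have side items $1,\dots,d$ and a target item $0$, each with $k$ copies. Unspecified values are zero. An *inactive* buyer has the zero valuation.

**The rare buyer.** To each example we add one buyer who values only item $0$, at $dk/\epsilon$ with probability $\epsilon$ and at zero otherwise. Let $P$ be the prophet's value without her. Let $W$ and $a_0$ be the performance of a given policy and the out-of-stock time of item $0$, also without her. Let $V$ bound the total value of all other buyers.

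With the rare buyer, the prophet's value lies between $(1-\epsilon)P+dk$ and $P+dk$. The performance is at most $W+dk(1-a_0)+\epsilon V$. For $\epsilon\le1/(2V)$, the policy therefore loses at least the fraction
$$\frac{P-W+dk\,a_0-1}{P+dk}.\tag{3}$$
From now on we work in the market without her.

### A.1. The First Term

**Example 1.** There are three groups of buyers.

- There are $k$ *base* buyers, who value item $0$ at $d$.
- There are $k$ additive *wholesalers*. Each is active independently with probability $1/2$, and then values every side item at $4$.
- Each side item $l$ has $k$ unit-demand *flexible* buyers. Each is active independently with probability $1/2$, and then values $l$ at $3$ and item $0$ at $d+1$.

**Lemma 7.** *There is a constant $d_0$ such that, if $d_0\le d\le k^{1/4}$, every static policy loses a fraction $\Omega(\sqrt{\ln d/k})$ in Example 1.*

*Proof.* We use a standard consequence of Stirling's formula. There is a constant $C\ge1$ such that, for $\theta\in[1/4,1/2]$ and $\sqrt k\le z\le k/16$,
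$$\mathbb P(\mathrm{Bin}(k,\theta)\ge k\theta+z)\ge e^{-Cz^2/k},\qquad \mathbb P(\mathrm{Bin}(k,\theta)\le k\theta-z)\ge e^{-Cz^2/k}.\tag{4}$$
Set
$$\alpha^2=\frac{\ln d}{32C(1+C)},\qquad x=\frac{\alpha}{\sqrt k},\qquad\rho=e^{-16C\alpha^2},\qquad Y=\frac{d\rho kx}{256}.$$
Then $d\rho^{1+C}=\sqrt d$. For large $d_0$ we have $\alpha\ge10$, $xd\le1$, $\rho\le1/256$ and $Y\ge kx\ge4\sqrt k$. The deviations used below also lie in the range of (4).

*Accounting.* Credit $1$ to each side copy sold and $d$ to each target copy sold. Net of these credits, a base buyer contributes $0$ and an active wholesaler contributes at most $3d$. A flexible buyer contributes $2$ if she gets her side item and $1$ if she gets the target. Let $Z$ be the number of flexible buyers who buy the target. Then $P\le4.5dk$, and
$$W\le4.5dk-\sum_{l\ge1}(k-\mathbb EN_l)-d(k-\mathbb EN_0)-\mathbb EZ.$$
The prophet can serve all base buyers and wholesalers, and give the remaining side copies to flexible buyers. Hence
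$$P\ge4.5dk-3d\,\mathbb E(\mathrm{Bin}(2k,\tfrac12)-k)^+\ge4.5dk-2d\sqrt k.$$
It follows that $P-W+dk\,a_0\ge G-2d\sqrt k$, where
$$G=\sum_{l\ge1}(k-\mathbb EN_l)+d(k-\mathbb EN_0)+\mathbb EZ+dk\,a_0.$$
By (3), it suffices to prove $G\ge xdk/2=\alpha d\sqrt k/2$.

If $p_0>d$, then $Z=N_0$, so $G\ge k\ge xdk$. Assume from now on that $p_0\le d$. An active flexible buyer then takes item $0$ whenever it is in stock and her side item is not.

*Good items.* Call a buyer *primary* for an item if she would buy it with everything in stock. Write $k(1-y_l)$ for the expected number of primary buyers of side item $l$, so $y_l\ge0$.

Any other purchaser of $l$ is one of its active flexible buyers who finds item $0$ sold out. By Lemma 1(b), a given buyer finds item $0$ sold out with probability at most $a_0$, independently of her own valuation. So $\mathbb EN_l\le k(1-y_l)+ka_0/2$, and thus $G\ge k\sum_ly_l$.

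We may therefore assume that at least $d/2$ side items are *good*, meaning that $y_l\le x$. A good item attracts some flexible buyers, so $p_l\le3$ and every active wholesaler is primary for it. Each of its flexible buyers is then primary for it with probability $(1-2y_l)/2$.

*Demand for the target.* Give item $0$ unlimited supply, which changes nothing before its $k$-th sale. Its sales by time $t$ are $Q(t)+O(t)$. Here $Q(t)$ counts its primary buyers. The overflow $O(t)$ counts flexible buyers who are primary for their side item but find it sold out.

The variable $Q(t)$ is a sum of independent Bernoulli variables, is independent of the wholesalers, and has mean $bt$ for some $b\ge0$.

*Case 1: $b<k-2Y$.* Let $z=4\alpha\sqrt{Ck}$, and let $\mathcal L$ be the event that at most $k/2-z$ wholesalers are active. By (4), $\mathbb P(\mathcal L)\ge\rho^C$.

On $\mathcal L$, the overflow from item $l$ is at most $(X_l-k/2-z)^+$, where $X_l\sim\mathrm{Bin}(k,1/2)$ counts its active flexible buyers. By Hoeffding's inequality,
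$$\mathbb E[O(1)\mid\mathcal L]\le d\int_z^\infty e^{-2y^2/k}\,dy\le d\sqrt k\,\rho^2\le Y.$$
Hence $\mathbb E[k-N_0\mid\mathcal L]\ge k-b-Y\ge Y$. Therefore $G\ge dY\rho^C=xdk\sqrt d/256\ge xdk$.

*Case 2: $b\ge k-2Y$.* By Chebyshev's inequality, with probability at least $3/4$, at least $k/2-kx-\sqrt k$ active wholesalers arrive by time $1-2x$. For a good item $l$, consider two events about the flexible buyers who are primary for it.

1. At least $k/2+kx+\sqrt k$ of them arrive by time $1-2x$. Their number dominates $\mathrm{Bin}(k,1/2-2x)$, so by (4) with $z=4\alpha\sqrt k$, this has probability at least $\rho$.
2. At least $kx/8$ of them arrive in $(1-2x,1-x]$. Their expected number is at least $kx/4$, so this fails with probability at most $e^{-kx/32}\le\rho/2$.

Both events occur with probability at least $\rho/2$, independently across good items. So they occur for at least $d\rho/8$ items, except with probability $e^{-d\rho/32}$. If the wholesaler event also holds, these items sell out by time $1-2x$, and
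$$O(1-x)\ge d\rho kx/64=4Y.$$
By a Chernoff bound, except with probability $e^{-8}$,
$$Q(1-x)\ge(1-x)(k-2Y)-4\sqrt k\ge k-4Y.$$
Thus $\mathbb P(T_0\le1-x)\ge1/2$, and $G\ge dk\,a_0\ge xdk/2$. ∎

### A.2. The Second Term

Assume that $\sqrt k\le\ln d\le k$. In this subsection, $o(1)$ refers to $k\to\infty$, uniformly over such $d$ and over policies. Set
$$x=\frac{\ln d}{100k},\quad\rho=d^{-1/25},\quad g=\lceil9/\rho\rceil,\quad s=\lceil2k/x\rceil,\quad f=(g+1)s,\quad r=g^2f.$$
Since $k\le\ln^2d$, we have $rf=d^{4/25+o(1)}$.

**Example 2.** There are three groups of buyers.

- Each side item has $k-1$ *local* buyers, who value it at $1$.
- One additive *wholesaler* is active with probability $1/2$, and then values every side item at $2$.
- For each *level* $h\in\{0,\dots,g\}$ there are $s$ *flexible* buyers. Each draws a list of $r$ side items, independently and uniformly with replacement. She values each listed item at $3$ and item $0$ at $d+h/g$. Her value for a bundle is the sum of its $r+1-hr/g$ highest item values.

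A flexible buyer's valuation is a weighted rank function of a uniform matroid, so it satisfies gross substitutes. For large $k$, her demand is at most $r+1\le d$.

**Lemma 8.** *There is a constant $k_0$ such that, if $k\ge k_0$ and $\sqrt k\le\ln d\le k$, every static policy loses a fraction $\Omega((\ln d)/k)$ in Example 2.*

*Proof.* Let $1-y_l$ be the probability that a local buyer of $l$ is willing to buy it. We have $d(k-1)+dk\le P\le3dk$, and
$$W\le(k-1)\sum_l(1-y_l)+2d+3rf+(d+1)\mathbb EN_0.$$
Since $3rf+k\le d$, it follows that $P-W+dk\,a_0\ge G-3d$, where now
$$G=(k-1)\sum_ly_l+d(k-\mathbb EN_0)+dk\,a_0.$$
As $kx\to\infty$, by (3) it suffices to prove $G\ge xdk/4$.

We may assume that at least $d/2$ side items are *good*, meaning that $y_l\le x$, since otherwise the first term of $G$ suffices. Good items have $p_l\le1$.

Call a good item *ready* if all its local buyers are willing to buy and arrive by time $1-2x$. This has probability at least $(1-3x)^k\ge e^{-4xk}=\rho$, independently across items. So with probability $1-o(1)$, the ready items form a fraction at least $\rho/3\ge3/g$ of all side items. Since $(rf)^2=o(d)$, all entries of all lists are distinct with probability $1-o(1)$.

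*How flexible buyers choose.* Let $w_h=d+h/g-p_0$. Call a side item *$h$-weak* if $3-p_l\le w_h$, and let $\theta_h$ be the fraction of side items that are $h$-weak. A flexible buyer fills her capacity with the available items of highest surplus. For a buyer with distinct list entries, this has two consequences.

- (i) If she has level $h$ and buys item $0$, then $w_h\ge0$, and at least $hr/g$ of her listed items are sold out or $h$-weak.
- (ii) Suppose that she has level $h+1$, that $w_h\ge0$, and that at least $(h+1)r/g$ of her listed items are sold out or $h$-weak. Then she buys item $0$ if it is in stock. Indeed, its surplus $w_{h+1}$ is positive and strictly exceeds that of every $h$-weak item.

Call level $h$ *live* if $w_h\ge0$ and $\theta_h\ge(h-1)/g$.

*Case 1: no level is live.* Consider a buyer whose level $h$ has $w_h\ge0$. By Hoeffding's inequality, she lists $hr/g$ or more $h$-weak items with probability at most $e^{-2r/g^2}=e^{-2f}$. There are $f$ flexible buyers in total.

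So with probability $1/2-o(1)$, no such buyer does this, all list entries are distinct, and the wholesaler is inactive. On this event, only local buyers can have bought a listed item before its flexible buyer arrives, so it is still in stock. By (i), nobody buys item $0$. Hence $G\ge dk/3$.

*Case 2: some level is live.* Let $h$ be the lowest live level. We claim that $h<g$, and that with probability $1-o(1)$, a fraction at least $(h+2)/g$ of side items are ready or $h$-weak.

For $h=0$, the ready items suffice. For $h\ge1$, level $0$ is not live, so $w_0<0$ and $w_h<1$. Then $h$-weak items have $p_l>2$ and are not good. This gives $\theta_h\le1/2$, so $h\le g/2+1<g$. It also shows that the fraction in question is at least $\theta_h+3/g\ge(h+2)/g$.

The lists are independent of the set of ready items. By Hoeffding's inequality, with probability $1-o(1)$, every buyer of level $h+1$ lists at least $(h+1)r/g$ items that are ready or $h$-weak. Since $sx\ge2k$, with probability $1-o(1)$ at least $k$ of these buyers arrive in $(1-2x,1-x]$.

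With probability at least $0.49$, the wholesaler is active and arrives by time $1-2x$. In that case every ready item is sold out by then. By (ii), $\mathbb P(T_0\le1-x)\ge0.49-o(1)$. Hence $G\ge dk\,a_0\ge0.4\,xdk$. ∎

### A.3. Combining the Examples

It suffices to force each of the losses $\Omega(\sqrt{\ln(1+\min\{d,k\})/k})$ and $\Omega(\min\{1,(\ln d)/k\})$ separately. A $(k,d')$-market is also a $(k,d)$-market when $d'\le d$.

Theorem 1 of Arnosti and Ma (2021) gives, for every $\epsilon>0$, a single-item instance in which every threshold with tie-breaking earns less than $\gamma_k+\epsilon$ times the prophet's value. This forces a loss of $\Omega(1/\sqrt k)$.

For the first loss, apply Lemma 7 with $d'=\min\{d,\lfloor k^{1/4}\rfloor\}$ if $d'\ge d_0$. Otherwise $\min\{d,k\}$ is bounded, and the single-item instance suffices.

For the second loss, the single-item instance suffices if $k<k_0$ or $\ln d<\sqrt k$. Otherwise apply Lemma 8 with $d'=\min\{d,\lfloor e^k\rfloor\}$. ∎

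## Appendix B. Proofs for Theorem 2

We use two results of Gul and Stacchetti (1999) on monotone gross substitutes valuations. First, they are submodular. Second, they have the *single improvement property*: at any prices, a bundle that does not maximize utility can be strictly improved by adding at most one item and removing at most one item.

### B.1. Proof of Lemma 1

(a) Fix $v$ and $\zeta$. For small $\sigma>0$, the prices $p+\sigma\zeta$ are positive, and for every $A$ the bundle $C(A)$ is the unique utility maximizer within $A$ at these prices. Positivity gives $|C(A)|\le d$. Making an item unavailable is the same as raising its price prohibitively, so gross substitutes and uniqueness give substitutability.

For size monotonicity, it suffices to compare $A$ with $A\setminus\{l\}$, where $l\in C(A)$. Raise the price of $l$ just past the point at which $C(A)$ and $C(A\setminus\{l\})$ tie. Then $C(A\setminus\{l\})$ is the only subset of $A$ that is better than $C(A)$. By single improvement, it arises from $C(A)$ by removing $l$ and adding at most one item.

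(b) and (c). Let $I$ and $I'$ be the inventory vectors without and with the deleted buyer, and let $A$ and $A'$ be their supports. Her arrival creates a difference $I-I'\ge0$ of total size at most $d$.

Suppose that $I\ge I'$ when a later buyer arrives. If $I_l=I'_l>0$ and $l\in C(A)$, then $l\in C(A')$ by substitutability. So $I\ge I'$ persists. The total difference changes by $|C(A')|-|C(A)|$, which is nonpositive under size monotonicity. ∎

### B.2. Proof of Lemma 2

The bound on $\mathrm{LP}$ follows by summing $v_i(B_i)\le p(B_i)+\max_B\{v_i(B)-p(B)\}$ over buyers and taking expectations.

Performance is revenue plus utility, and expected revenue is $\sum_jk_jp_j(1-u_j)$. Fix buyer $i$, and let $A$ be the set of items in stock when she arrives. This set is independent of her valuation. By Lemma 1(b), item $l$ is in stock at time $t$ in the market without her with probability at least $\mathbb P(T_l>t)$. Her arrival time is uniform and independent of that market, so $\mathbb P(l\in A)\ge1-a_l\ge1-\beta$.

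Let $\varphi(B)=v_i(B)-p(B)$, which is submodular, and let $B$ maximize $\varphi$. Order the items of $B$, and let $\mu_l$ be the marginal contribution of $l$ to $\varphi$ given its predecessors. Submodularity and optimality give
$$\mu_l\ge\varphi(B)-\varphi(B\setminus\{l\})\ge0,\qquad\varphi(B\cap A)\ge\sum_{l\in B\cap A}\mu_l.$$
She could buy $B\cap A$. So given $v_i$, her expected utility is at least $(1-\beta)\sum_{l\in B}\mu_l=(1-\beta)\varphi(B)$. ∎

### B.3. Proof of Lemma 3

Choose $\bar p>\epsilon$ with $\mathbb P(\max_iv_i(M)\ge\bar p)<1/2$. For $\sigma>0$, consider the perturbed market in which buyer $i$ faces prices $p+\sigma\xi_i$, where the $\xi_i$ are independent and uniform on $[0,1]^M$. Ties have probability zero, and the law of each buyer's choice function is continuous in $p$. There are finitely many choice functions, and $a_j$ and $u_j$ are polynomials in these laws. So both are continuous in $p$.

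By Brouwer's theorem, the map
$$p\mapsto\big(\operatorname{median}\{\epsilon,\ p_j+a_j-u_j,\ \bar p\}\big)_{j\in M}$$
has a fixed point $p^\sigma\in[\epsilon,\bar p]^M$. If $p_j=\bar p$, then item $j$ makes a sale with probability less than $1/2$, so $a_j<1/2<u_j$. This is impossible at a fixed point. Hence $a_j\le u_j$ for all $j$, with equality if $p_j^\sigma>\epsilon$.

Let $\sigma\to0$ along a sequence on which $p^\sigma$ converges to some $p$. The random vector $\zeta^\sigma=p^\sigma+\sigma\xi-p$ almost surely induces a strict order on bundles. There are finitely many orders, so on a subsequence the law of this order converges. Choosing one vector to represent each order that occurs turns the limit into a tie-breaking distribution.

Fix a valuation $v$. Eventually $\|\zeta^\sigma\|_1$ is surely smaller than every nonzero difference between the utilities of two bundles at prices $p$. From then on, her perturbed choices are exactly her choices at $p$ with ties broken by $\zeta^\sigma$. By dominated convergence, the laws of all choice functions converge to their laws under the limiting static policy. So do $a_j$ and $u_j$, and the required conditions pass to the limit. ∎

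### B.4. Proof of Lemma 4

We may assume that $u_j>0$. Write $D=k_j-N_j$ and $F(x)=\mathbb P(T_j\le1-x)$. Fix $x\in(0,1)$ with $F(x)>0$.

For an integer $1\le y\le k_j$, the event $\{D\ge y\}$ is closed under deletions. By Lemma 1(c), a configuration in which $j$ sells out is at distance at least $y/d$ from it. Lemma 5 with $t=1-x$, together with (2), gives
$$\mathbb P(D\ge y)\le e^{-xy/d}/F(x).$$
Also $\mathbb P(D\ge y)\le q_j$. Taking the geometric mean of these bounds and summing over $y$,
$$ku_j\le\mathbb ED\le\sqrt{\frac{q_j}{F(x)}}\sum_{y\ge1}e^{-xy/(2d)}\le\frac{2d}{x}\sqrt{\frac{q_j}{F(x)}}.$$
Thus $F(x)\le(b/x)^2$, where $b=2d\sqrt{q_j}/(ku_j)$. It follows that
$$a_j=\int_0^1F(x)\,dx\le\int_0^\infty\min\{1,b^2/x^2\}\,dx=2b.\qquad∎$$

## Appendix C. Proofs for Theorem 3

### C.1. Proof of Lemma 5

We use induction on $n$, with the case $n=0$ trivial. Write $\omega=(\omega',y)$, where $y$ is the record of buyer $n$. Let $\mathcal E_y$ be the section of $\mathcal E$ at $y$, and let $\mathcal E_\varnothing$ be the section in which she is deleted. Since $\mathcal E_y\subseteq\mathcal E_\varnothing$, we can define
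$$q=\mathbb P(\omega'\in\mathcal E_\varnothing)>0,\qquad g(y)=\mathbb P(\omega'\in\mathcal E_y)/q\in[0,1].$$
If the thinning deletes buyer $n$, the conditional expectation of $t^{-\operatorname{dist}}$ is at most $1/q$ by induction.

Suppose that the thinning keeps her, with record $y$. We may reach $\mathcal E$ either by keeping her and reaching $\mathcal E_y$, or by deleting her and reaching $\mathcal E_\varnothing$. By induction, the conditional expectation is at most
$$\frac1q\min\left\{\frac1{g(y)},\frac1t\right\}\le\frac1q\left(1+\frac{1-g(y)}t\right).$$
To check this inequality, use the first term of the minimum when $g(y)\ge t$, and the second otherwise.

Averaging with weights $1-t$ and $t$, we obtain
$$\mathbb E\,t^{-\operatorname{dist}(\omega^t,\mathcal E)}\le\frac{2-\mathbb Eg}{q}\le\frac1{q\,\mathbb Eg}=\frac1{\mathbb P(\omega\in\mathcal E)}.\qquad∎$$

### C.2. Proof of Lemma 6

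Let $X$ be the market without $R$, and let $Y$ be the market without $S$. For each buyer $b$, including those in $R$, let $B_b$ be her choice from the items in stock in $X$ just before her arrival time. For each item $l$, let
$$r_l=|\{b\in R:l\in B_b\}|.$$
Let $P_l$ consist of the first $k_l-1$ purchasers of $l$ in $X$, or all of them if there are fewer. None of these objects depends on $S$. We have $r_l\le r$ and $\sum_lr_l\le rd$.

Say that $l$ *fails* if at least $k_l-r_l$ members of $P_l$ lie outside $S$. An item with $r_l=0$ cannot fail. If $r_l\ge1$, the probability of failure is at most
$$\mathbb P\big(\mathrm{Bin}(k_l-1,\eta)\le r_l-1\big)\le2^{r_l-1}(1-\eta/2)^{k-1}\le2^{r_l}e^{-\eta k/2}\le\frac{r_l}{r}\,2^re^{-\eta k/2}.$$
The first step is Markov's inequality for $2^{-\mathrm{Bin}}$. The last uses that $2^s/s$ is nondecreasing on the positive integers. Summing over $l$, some item fails with probability at most $d\,2^re^{-\eta k/2}$.

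It remains to show that the conclusion of the lemma holds when no item fails. Suppose it does not, and consider the first arrival after which some item $l$ is sold out in $Y$ but in stock in $X$. Just before this arrival and each earlier one, the set of items in stock in $Y$ contained the set in stock in $X$, and the latter contained $l$.

By substitutability, each of the $k_l$ purchasers $b$ of $l$ in $Y$ therefore has $l\in B_b$. At most $r_l$ of them belong to $R$. The others buy $l$ in $X$ as well. Since $l$ is still in stock in $X$, they belong to $P_l$. They also lie outside $S$, because they are present in $Y$. So $l$ fails, which is a contradiction. ∎

## Appendix D. Proof of Proposition 1

Let $\Pi\sim\mathrm{Pois}(k)$. Lemma 1 of Arnosti and Ma (2021) states that the performance, divided by the prophet's value, is at least
$$\min\Big\{\mathbb E\min\{1,D/k\},\ \mathbb E\min\{1,k/(D+1)\}\Big\}.$$
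They also show that both expectations equal $\gamma_k$ when $D$ is replaced by $\Pi$.

Since $D$ is a sum of independent Bernoulli variables, Newton's inequalities imply that $j!\,\mathbb P(D=j)$ is log-concave, and its support is an interval. Hence $\lambda_j=\mathbb P(D=j)/\mathbb P(\Pi=j)$ is unimodal. Let
$$\Delta(j)=\mathbb P(D\le j)-\mathbb P(\Pi\le j),$$
so that $\Delta(k-1)=0$ by assumption.

If $\Delta(j)>0$ for some $j<k-1$, then $\lambda$ exceeds $1$ somewhere in $[0,j]$, is below $1$ somewhere in $(j,k-1]$, and is at least $1$ somewhere beyond $k-1$. If $\Delta(j)<0$ for some $j>k-1$, then $\lambda$ is at least $1$ somewhere in $[0,k-1]$, is below $1$ somewhere in $[k,j]$, and exceeds $1$ somewhere beyond $j$. Both patterns contradict unimodality.

Therefore $\min\{D,k\}$ stochastically dominates $\min\{\Pi,k\}$, and $\max\{\Pi,k-1\}$ stochastically dominates $\max\{D,k-1\}$. The first expectation above is that of an increasing function of $\min\{D,k\}$. The second is that of a decreasing function of $\max\{D,k-1\}$. So both are at least $\gamma_k$. ∎
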